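\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Rea}{Re}

\title{On an elementary construction of independent Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Fu, Guo, Li and Qiu that two Blaschke products $\varphi$ and $\psi$ with $\varphi(0)=\psi(0)=0$ can satisfy
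$$
\frac1{2\pi}\int_0^{2\pi}\varphi(e^{it})^m\,\ol{\psi(e^{it})^n}\dd t=0,\qquad m,n\ge1 .
$$
The two functions are built by multiplying finite Blaschke products together. The factors added at each stage are found from a linear system, which is solved explicitly by inverting a M\"obius map.
\end{abstract}

\section{Introduction}

\noindent\textbf{Background.}
Write $\D$ for the open unit disk, $\T$ for its boundary, and $\sigma$ for arc length on $\T$ normalized to have mass one. The inner product of $L^2=L^2(\T,\sigma)$ is $\ip fg=\int_\T f\ol g\dd\sigma$. Bounded analytic functions on $\D$ are identified with their boundary values, and those that are unimodular almost everywhere are called \emph{inner}. An inner function is thus a $\T$-valued random variable on $(\T,\sigma)$, and Forelli asked the following question.
\begin{quote}
\emph{Can two nonconstant inner functions be stochastically independent?}
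\end{quote}
For inner functions $\varphi,\psi$ vanishing at $0$, the mean value property determines all Fourier coefficients of the joint distribution except the \emph{mixed moments} $\ip{\varphi^m}{\psi^n}$, $m,n\ge1$, and their conjugates. Independence holds exactly when the mixed moments are all zero.

The question is related to Rudin's problem on bounded analytic functions with orthogonal powers, which was settled by Sundberg \cite{Sundberg} and Bishop \cite{Bishop}. It was answered only recently, by Fu, Guo, Li and Qiu \cite{FGLQ}, whose paper also recounts its history.

\smallskip
\noindent\textbf{Main results.}
The purpose of this note is to give an elementary proof of their theorem, including the assertion about Blaschke products.

\begin{theorem}[Fu--Guo--Li--Qiu]\label{thm:main}
There is a pair of Blaschke products $\varphi,\psi$ with
$$
\varphi(0)=\psi(0)=0,\qquad \int_\T\varphi^m\ol{\psi^n}\dd\sigma=0\quad\text{for all }m,n\ge1 .
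$$
In particular, Forelli's question has an affirmative answer.
\end{theorem}

The proof in \cite{FGLQ}, the only earlier one we know of, alternates between two operations. The first is an approximation in the Wiener algebra of $\T^2$, based on singular inner functions generated by a Poisson point process. The second is a Newton-type correction, based on a lower bound for the adjoint of a linearized operator and on an analytic truncation. Their rates are balanced to give superlinear convergence, and both operations are then refined to produce Blaschke products.

Here there is a single operation, and no rate of convergence is needed. Proposition~\ref{prop:weak} shows that the weak limits of the products $U^p\ol V^{\,q}$, for finite Blaschke products $U,V$ vanishing at $0$, can be prescribed freely as long as they are small. After composition with a M\"obius map, such $U,V$ become factors that take a given value $r$ at the origin. In the limit, their effect on the mixed moments is an \emph{affine} function of the prescribed data. Proposition~\ref{prop:cancel} chooses the data so that all the mixed moments cancel at once. It remains to repeat this with $r$ tending to $1$.

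Several ingredients are borrowed. From \cite{FGLQ} we keep the plan of passing to an $H^2$-limit of nearly independent pairs, the damping of high moments by a radius less than one, the use of Carath\'eodory--Schur interpolation (see \cite[Chapter~I]{Garnett}), and the requirement that each approximant divide the next. Proposition~\ref{prop:weak} is in the spirit of the approximation of Jensen measures by analytic disks, due to Bu and Schachermayer \cite{BS} and Poletsky \cite{Poletsky}. Its proof combines the high-frequency substitution familiar from that theory with the usual approximation of a Young measure by step functions. None of the results of these papers is used. We need only Fej\'er's theorem, the Riemann--Lebesgue lemma, Cauchy's estimate, the variance of a sum of independent variables, and the convergence criterion for Blaschke products.

\smallskip
\noindent\textbf{Further applications and related problems.}
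Theorem~\ref{thm:main} yields isometric embeddings of $H^p(\T^\infty)$ into $H^p(\T)$ \cite{FGLQ}, and it underlies the description of the boundary distributions of Hardy functions by Fu, Li and Zhang \cite{FLZ}. It is asked in \cite{FGLQ} how independence is reflected in the zeros. The construction below shows that no finite set of zeros is an obstruction.

\begin{corollary}\label{cor:zeros}
Given finite Blaschke products $F$ and $G$, the pair in Theorem~\ref{thm:main} can be chosen so that $F$ divides $\varphi$ and $G$ divides $\psi$.
\end{corollary}

\noindent\textbf{AI Disclosure.} The argument and the text of this note were produced by an AI system.

\section{Independent Blaschke products}

Let $\N=\{1,2,\dots\}$, and let $\B$ be the set of finite Blaschke products that vanish at the origin. The symbol $\rightharpoonup$ denotes weak convergence in $L^2$. A \emph{step function} on $\T$ is constant on each arc of a finite partition. We shall use twice that, for $u,v,u',v'\in\T$ and integers $p,q\ge0$,
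\begin{equation}\label{eq:lip}
|u^p\ol v^{\,q}-(u')^p\ol{v'}^{\,q}|\le p|u-u'|+q|v-v'| .
\end{equation}

\subsection{Prescribing weak limits}

\begin{proposition}\label{prop:weak}
Let $c_{p,q}\in C(\T)$, $p,q\ge1$, satisfy $\sum_{p,q\ge1}\norm{c_{p,q}}_\infty<1/2$. Put $c_{0,0}=1$ and $c_{p,0}=c_{0,q}=0$ for $p,q\ge1$. Then there are sequences $U_M,V_M\in\B$ such that, as $M\to\infty$,
$$
U_M^p\ol{V_M^q}\rightharpoonup c_{p,q}\qquad\text{for all }p,q\ge0 .
$$
\end{proposition}

On each of many short arcs, the pair $(U_M,V_M)$ will imitate a pair of monomials. The following lemma, proved in Section~\ref{sec:lemma}, allows such monomials to be patched together.

\begin{lemma}\label{lem:patch}
Let $a\colon\T\to\T$ and $k\colon\T\to\N$ be step functions. Then the $L^2$-distance from the function $z\mapsto a(z)z^{Nk(z)}$ to $\B$ tends to zero as the integer $N$ tends to infinity.
\end{lemma}

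\begin{proof}[Proof of Proposition~\ref{prop:weak}]
A bounded sequence in $L^2$ converges weakly once its Fourier coefficients converge. So it suffices to find, for each $M\in\N$, a pair $U,V\in\B$ with
\begin{equation}\label{eq:goal}
|\ip{U^p\ol{V^q}-c_{p,q}}{z^i}|<1/M,\qquad 0\le p,q\le M,\quad |i|\le M .
\end{equation}

\smallskip
\noindent\textit{Step 1.} Choose positive numbers $\lambda_{j,k}\ge2\norm{c_{j,k}}_\infty$, $j,k\in\N$, with sum $1$. For each $\zeta\in\T$,
$$
\Big(\lambda_{j,k}+2\Rea\big(c_{j,k}(\zeta)\,\ol a^{\,j}\big)\Big)\dd\sigma(a)
$$
defines a probability law $\mathbb P_\zeta$ for a triple $(a,j,k)\in\T\times\N\times\N$. We claim that its expectation satisfies
\begin{equation}\label{eq:mean}
\E_\zeta\big[a^p\,\one_{\{pk=qj\}}\big]=c_{p,q}(\zeta),\qquad p,q\ge0 .
\end{equation}
For $p=0$ both sides equal $\one_{\{q=0\}}$. For $p\ge1$, integration in $a$ turns the left side into
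$$
\sum_{j,k\ge1}c_{j,k}(\zeta)\,\one_{\{j=p\}}\one_{\{pk=qj\}} .
$$
Only $(j,k)=(p,q)$ can contribute, and no term does if $q=0$. This proves \eqref{eq:mean}.

\smallskip
\noindent\textit{Step 2.} Cut $\T$ into $L$ equal arcs $I_1,\dots,I_L$ and pick $\zeta_l\in I_l$. Independently for each $l$, draw a triple with law $\mathbb P_{\zeta_l}$ and assign it to the arc $I_l$. This gives random step functions $a,j,k$ on $\T$. Set $\chi_{p,q}=a^p\one_{\{pk=qj\}}$.

The number $\ip{\chi_{p,q}}{z^i}$ is a sum of $L$ independent terms of modulus at most $1/L$, so its variance is at most $1/L$. By \eqref{eq:mean} and the continuity of $c_{p,q}$, its mean is
$$
\sum_{l=1}^Lc_{p,q}(\zeta_l)\int_{I_l}\ol z^{\,i}\dd\sigma\longrightarrow\ip{c_{p,q}}{z^i}\qquad(L\to\infty).
$$
Hence $\E\,|\ip{\chi_{p,q}-c_{p,q}}{z^i}|^2\to0$. Summing over the finitely many indices in \eqref{eq:goal}, we can fix $L$ and one outcome $a,j,k$ for which
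\begin{equation}\label{eq:sample}
|\ip{\chi_{p,q}-c_{p,q}}{z^i}|<1/M,\qquad 0\le p,q\le M,\quad|i|\le M .
\end{equation}

\smallskip
\noindent\textit{Step 3.} Put $u_N=az^{Nk}$ and $v_N=z^{Nj}$. The Riemann--Lebesgue lemma, applied on each arc, gives
$$
u_N^p\ol{v_N^q}=a^pz^{N(pk-qj)}\rightharpoonup\chi_{p,q}\qquad(N\to\infty).
$$
By Lemma~\ref{lem:patch} and \eqref{eq:lip}, the same weak limits are obtained when $u_N$ and $v_N$ are replaced by suitable elements of $\B$. In view of \eqref{eq:sample}, these elements satisfy \eqref{eq:goal} for large $N$.
\end{proof}

\subsection{A linear cancellation}

For $0<r<1$ and $\varphi,\psi\in\B$, we measure the failure of independence by
$$
\Delta_r(\varphi,\psi):=\sum_{m,n\ge1}r^{(m+n)/2}\,|\ip{\varphi^m}{\psi^n}| .
$$
The next proposition says that if $\Delta_r$ is below a fixed threshold, then factors taking the value $r$ at the origin can make the pair as nearly independent as we wish.

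\begin{proposition}\label{prop:cancel}
For each $r\in(0,1)$ there is $\eta(r)>0$ with the following property. If $\varphi,\psi\in\B$ and $\Delta_r(\varphi,\psi)<\eta(r)$, then there are finite Blaschke products $\alpha_M,\beta_M$ with $\alpha_M(0)=\beta_M(0)=r$ such that
$$
\lim_{M\to\infty}\ip{(\varphi\alpha_M)^m}{(\psi\beta_M)^n}=0\qquad\text{for all }m,n\ge1 .
$$
\end{proposition}

\begin{proof}
Consider the mutually inverse automorphisms $\tau(w)=\frac{w+r}{1+rw}$ and $\kappa(w)=\frac{w-r}{1-rw}$ of $\D$, and expand their powers:
$$
\tau(w)^m=\sum_{p\ge0}A_{m,p}w^p,\qquad \kappa(w)^p=\sum_{m\ge0}B_{p,m}w^m .
$$
The coefficients are real, $A_{m,0}=r^m$, and $\sum_p|A_{m,p}|<\infty$ because $\tau$ is analytic on $\ol\D$. Comparing coefficients in the uniformly convergent expansion $w^m=\sum_{p\ge0}A_{m,p}\kappa(w)^p$ gives
\begin{equation}\label{eq:inverse}
\sum_{p\ge1}A_{m,p}B_{p,m'}=\one_{\{m=m'\}},\qquad m,m'\ge1 .
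\end{equation}
Let $\theta<1$ be the maximum of $|\kappa|$ on the circle $|w|=\sqrt r$. Cauchy's estimate gives $|B_{p,m}|\le\theta^pr^{-m/2}$. We take $\eta(r)=(1-\theta)^2/2$.

Now let $\Delta_r(\varphi,\psi)<\eta(r)$. For $m,n,p,q\ge1$, define functions on $\T$ by
$$
e_{m,n}:=-r^{m+n}\ip{\varphi^m}{\psi^n}\,\ol{\varphi^m}\psi^n,\qquad
c_{p,q}:=\sum_{m,n\ge1}B_{p,m}B_{q,n}\,e_{m,n}.
$$
Since
$$
\sum_{p,q\ge1}\,\sum_{m,n\ge1}|B_{p,m}B_{q,n}|\,\norm{e_{m,n}}_\infty\le\frac{\Delta_r(\varphi,\psi)}{(1-\theta)^2}<\frac12,
$$
the functions $c_{p,q}$ satisfy the hypotheses of Proposition~\ref{prop:weak}. Take $U_M,V_M$ from that proposition and put $\alpha_M=\tau\circ U_M$, $\beta_M=\tau\circ V_M$. These are finite Blaschke products with value $r$ at the origin. Absolute convergence lets us pass to the limit term by term and then apply \eqref{eq:inverse} in each index:
$$
\alpha_M^m\ol{\beta_M^n}=\sum_{p,q\ge0}A_{m,p}A_{n,q}\,U_M^p\ol{V_M^q}
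\;\rightharpoonup\; r^{m+n}+\sum_{p,q\ge1}A_{m,p}A_{n,q}\,c_{p,q}=r^{m+n}+e_{m,n}.
$$
Multiply by the unimodular function $\varphi^m\ol{\psi^n}$ and integrate. The result is
\[
\ip{(\varphi\alpha_M)^m}{(\psi\beta_M)^n}\longrightarrow r^{m+n}\ip{\varphi^m}{\psi^n}-r^{m+n}\ip{\varphi^m}{\psi^n}=0 .\qedhere
\]
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mixed moments have modulus at most $1$. So if each of them tends to zero along a sequence in $\B\times\B$, then by dominated convergence $\Delta_r$ tends to zero along that sequence, for \emph{every} $r\in(0,1)$.

Let $r_s=1-2^{-s}$, $s\ge1$. We choose $\varphi_s,\psi_s\in\B$ inductively so that
\begin{equation}\label{eq:induction}
\Delta_{r_s}(\varphi_s,\psi_s)<\min\{\eta(r_s),1/s\}.
\end{equation}
Each mixed moment of $(z,z^N)$ is zero for large $N$, so we may start with $(\varphi_1,\psi_1)=(z,z^N)$ for some $N$. Given $(\varphi_s,\psi_s)$, apply Proposition~\ref{prop:cancel} with $r=r_s$. For large $M$, the pair $(\varphi_{s+1},\psi_{s+1})=(\varphi_s\alpha_M,\psi_s\beta_M)$ satisfies \eqref{eq:induction} with $s+1$ in place of $s$.

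The finite Blaschke product $\varphi_{s+1}/\varphi_s$ has the positive value $r_s$ at the origin. It is therefore the product of the normalized factors $\frac{|w|}{w}\frac{w-z}{1-\ol wz}$ over its zeros $w$, and the moduli of these zeros have product $r_s$. Summing over the zeros for all $s$, with multiplicity, we get
$$
\sum(1-|w|)\le\sum\log\frac1{|w|}=\sum_{s\ge1}\log\frac1{r_s}<\infty .
$$
Thus $\varphi_s$ converges locally uniformly to a Blaschke product $\varphi$ with $\varphi(0)=0$. The convergence also holds in $L^2$, since
$$
\norm{\varphi-\varphi_s}_2^2=2-2\Rea\,(\varphi/\varphi_s)(0)=2-2\prod_{t\ge s}r_t\longrightarrow0 .
$$
In the same way, $\psi_s$ converges in $L^2$ to a Blaschke product $\psi$ with $\psi(0)=0$. Finally, \eqref{eq:lip} and \eqref{eq:induction} give, for all $m,n\ge1$,
\[
|\ip{\varphi^m}{\psi^n}|=\lim_{s\to\infty}|\ip{\varphi_s^m}{\psi_s^n}|\le\lim_{s\to\infty}\frac{r_s^{-(m+n)/2}}{s}=0 .\qedhere
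\]
\end{proof}

Corollary~\ref{cor:zeros} follows by starting the induction from $(zF,z^NG)$ instead. The mixed moments of this pair tend to zero as $N\to\infty$ by the Riemann--Lebesgue lemma.

\subsection{The proof of Lemma~\ref{lem:patch}}\label{sec:lemma}

Let $0<\varepsilon<1$. Write $az^{Nk}$ as the finite sum $\sum_sa_sz^{Ns}$, where $a_s=a\one_{\{k=s\}}$ and $s\ge1$. Note that $\sum_s|a_s|=1$. Let $P_s$ be the Fej\'er mean of $a_s$ of degree $d$, multiplied by $1-1/d$, and fix $d$ so large that $\sum_s\norm{P_s-a_s}_2<\varepsilon$. The Fej\'er kernel is nonnegative with integral $1$, so $\sum_s|P_s|\le1-1/d$ on $\T$. For every $N>d$, the function $f=\sum_sP_sz^{Ns}$ is therefore an analytic polynomial with
$$
f(0)=0,\qquad\norm f_\infty<1,\qquad\norm{f-az^{Nk}}_2<\varepsilon .
$$
In particular $\norm f_2>1-\varepsilon$.

We finish with Carath\'eodory--Schur interpolation. Let $D=\deg f$, and let $g$ be the analytic polynomial equal to $z^{2D+1}\ol f$ on $\T$. It is divisible by $z^{D+1}$, and $\norm g_\infty<1$. The function
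$$
U=\frac{f+z^{2D+1}}{1+g}
$$
is analytic on $\ol\D$. It is unimodular on $\T$, where its numerator equals $z^{2D+1}(1+\ol g)$. Hence $U$ is a finite Blaschke product. Moreover, $U-f=(z^{2D+1}-fg)/(1+g)$ is divisible by $z^{D+1}$, so $U\in\B$ and $U-f\perp f$. Consequently $\norm{U-f}_2^2=1-\norm f_2^2<2\varepsilon$, and
$$
\norm{U-az^{Nk}}_2<\varepsilon+\sqrt{2\varepsilon}.
$$
Such a $U$ exists for every $N>d$, which proves the lemma.\qed

\begin{thebibliography}{9}

\bibitem{Bishop}
C.~J. Bishop, \emph{Orthogonal functions in $H^\infty$}, Pacific J. Math. \textbf{220} (2005), 1--31.

\bibitem{BS}
S.~Q. Bu and W.~Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. \textbf{331} (1992), 585--608.

\bibitem{FGLQ}
X.~Fu, K.~Guo, D.~Li and Y.~Qiu, \emph{On the existence of independent inner functions}, arXiv:2610.29198 (2026).

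\bibitem{FLZ}
X.~Fu, D.~Li and K.~Zhang, \emph{On the boundary distributions for Hardy functions}, arXiv:2612.03415 (2026).

\bibitem{Garnett}
J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, New York, 2007.

\bibitem{Poletsky}
E.~A. Poletsky, \emph{Sequences of analytic disks}, arXiv:math/9207202 (1992).

\bibitem{Sundberg}
C.~Sundberg, \emph{Measures induced by analytic functions and a problem of Walter Rudin}, J. Amer. Math. Soc. \textbf{16} (2003), 69--90.

\end{thebibliography}

\end{document}
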